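# Singularity Categories and the Reconstruction of Arithmetic Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a complete discrete valuation ring with algebraically closed residue field, of equal or mixed characteristic. Blanc, Robalo, Toën and Vezzosi showed that the singularity category of the special fiber of a regular $A$-scheme computes the inertia invariants of vanishing cohomology. We prove that at an isolated singularity this category, together with the dimension, determines the completed local ring of the total space as an $A$-algebra. The same holds when the critical locus is a curve. We also prove a version of the Hua–Keller reconstruction theorem for hypersurfaces over $A$.

## 1. Introduction

The purpose of this paper is to determine how much of a degeneration is remembered by its singularity category. Let $A$ be a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field $k$. Let $X$ be a regular separated scheme, flat and of finite type over $A$.

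In [BRTV] the singularity category of the special fiber of $X$ is made into a dg-category $\mathrm{Sing}(X,\pi)$ over $A[u,u^{-1}]$, where $\deg u=2$. It is identified there with the category of matrix factorizations of $\pi$. For $X$ proper, its $\ell$-adic realization is shown to be the inertia-invariant part of the periodized vanishing cohomology. Later work extracted the total dimension of the vanishing cycles from singularity categories [TV, BP].

We show that, for isolated singularities, the category loses no local information. Call an *arithmetic germ* a complete regular local ring $R$, flat and local over $A$, with residue field $k$. It can be written as
$$R=A[[x_1,\dots,x_d]]/(\pi-\gamma),\qquad d=\dim R,\quad \gamma\in(x_1,\dots,x_d).$$
Its *critical locus* is $\operatorname{Spec}R/(\partial_1\gamma,\dots,\partial_d\gamma)$. When $R=\widehat{\mathcal O}_{X,x}$, this is the germ of the locus where $X$ is not smooth over $A$.

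**Main Theorem** (see Theorem 4.4). *Let $R$ and $R'$ be arithmetic germs of the same dimension, and assume that the critical locus of $R$ has dimension at most one. Then $\mathrm{Sing}(R,\pi)$ and $\mathrm{Sing}(R',\pi)$ are equivalent as $A[u,u^{-1}]$-linear dg-categories if and only if $R\cong R'$ as $A$-algebras.*

The hypothesis holds whenever the special fiber has an isolated singularity. It also holds at every closed point of the special fiber of a regular arithmetic surface with smooth generic fiber. There is no condition on the residue characteristic or on the ramification.

Suppose that the special fiber of $X$ has isolated singularities. Then $\mathrm{Sing}(X,\pi)$ and the relative dimension determine the étale germ of $X$ at each of them (Corollary 4.7). In particular they determine the complex of vanishing cycles itself, with integral coefficients and with the whole action of inertia.

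The underlying dg-category of $\mathrm{Sing}(R,\pi)$ depends only on the $k$-algebra $R/\pi$. For the ring of integers of a finite extension $L$ of $\operatorname{Frac}A$, it depends only on the degree of $L$. By the theorem, the $A[u,u^{-1}]$-linear structure on this one category tells all extensions of that degree apart.

The proof has two main steps. In the first (Section 2.3), we replace the pair $(R,\pi)$ by the function
$$W=\pi+(z-1)(\pi-\gamma)$$
on the formally smooth $A$-algebra $P=A[[x,z]]$. This leaves the category supported at the closed point unchanged. The level set $W=\pi$ is $\operatorname{Spec}R[[z]]$, so it is enough to recover $W$.

In the second step (Section 3), we represent an equivalence by a finite matrix factorization $K$ of $W'(y)-W(x)$. The endomorphisms of $K$ identify the two Jacobian algebras, which is not enough to recover $W$. We therefore deform $K$ to first order along the unfolding $W+\sum s_ix_i$. The Jacobian algebra of this unfolding is $P/\mathfrak j^2$, where $\mathfrak j$ is the Jacobian ideal of $W$, and we obtain
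$$W'\equiv W \pmod{\mathfrak j^2}.$$
This congruence implies that $W$ and $W'$ differ by a change of coordinates (Section 4.1).

The same method applies when the action of $u$ is forgotten. Theorem 4.9 says that a hypersurface $A[[x_1,\dots,x_n]]/(f)$ whose non-smooth locus has dimension at most one is determined by $n$ and by its $A$-linear dg singularity category.

**Remark 1.1.** The Main Theorem is false without a hypothesis on the critical locus (Example 4.11). That counterexample has a non-smooth generic fiber. We do not know whether the theorem holds for all germs with smooth generic fiber.

**Related works.** Over a field, Dyckerhoff [Dy] identified the Hochschild cohomology of the matrix factorizations of an isolated critical point with the Jacobian algebra, and described functors by kernels. Over $\mathbb C$, Hua and Keller [HK] recovered an isolated hypersurface singularity from its dg singularity category and its dimension. Kalck [Ka] treated the case of different dimensions. These reconstructions rest on the theorem of Mather and Yau [MY], which fails in positive characteristic (see [GP]). Takashima [Ts] has recently treated simple singularities in positive characteristic. We know of no earlier reconstruction theorem of this kind in mixed characteristic. The closest result is Lazarev's description of $A_\infty$-structures on two-cell complexes by power series in one variable [La].

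Several of our tools are adaptations of known ones.

- Proposition 2.6 is a form of Knörrer periodicity [Kn], in the version of Orlov [Or2] and Hirano [Hi].
- Propositions 3.2 and 3.3 are analogues over $A$ of results of [Dy].
- Lemma 4.1 refines a lemma of Tougeron [Tou], in the spirit of Hörmander's uniqueness theorem for phase functions [Hö].
- The idea of remembering a function modulo the square of its Jacobian ideal comes from Joyce's d-critical loci [Jo].

## 2. Matrix factorizations and singularity categories

**Context 2.1.** Throughout the paper, $A$ is a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field $k$. A *local $A$-algebra* is a complete noetherian local ring $(Q,\mathfrak m)$ with a local homomorphism $A\to Q$ that is bijective on residue fields. A bar denotes reduction modulo $\pi$.

### 2.1. Review of matrix factorizations

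We identify $A[u,u^{-1}]$-linear dg-categories with $\mathbb Z/2$-graded $A$-linear ones. Unless we say otherwise, an *equivalence* is an $A[u,u^{-1}]$-linear Morita equivalence. Complexes are $\mathbb Z/2$-graded, and $H^0$ denotes even cohomology. This applies to the Koszul complex $\mathrm{Kos}(Q;t)$ of a sequence $t$, so its $H^0$ is the sum $H_0\oplus H_2\oplus\cdots$ of its even Koszul homology modules.

Let $w$ be an element of a commutative $A$-algebra $Q$. A *factorization* of $w$ is a $\mathbb Z/2$-graded $Q$-module with an odd endomorphism $D$ such that $D^2=w$. Tensor products add the elements $w$, and duality changes their sign. The morphisms between two factorizations of $w$ form a complex, whose differential is the graded commutator $d=[D,-]$. If $e$ is the projection onto the even part, then
$$d(De)=w\cdot\mathrm{id}.\tag{2.1}$$
We write $\mathrm{MF}(Q,w)$ for the dg-category of finite free factorizations of $w$.

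**Definition 2.2.** Let $Q$ be a regular local $A$-algebra and let $0\ne w\in\mathfrak m$. We denote by $\mathrm{MF}_0(Q,w)$ the full subcategory of $\mathrm{MF}(Q,w)$ of objects $E$ such that $H^0\operatorname{End}(E)$ has finite length. For an arithmetic germ $R$, we put $\mathrm{Sing}(R,\pi):=\mathrm{MF}(R,\pi)$, in accordance with the comparison theorem of [BRTV, §2.4].

Finite length over $Q$ and over $A$ are the same condition. Hence every $A$-linear equivalence preserves the subcategories $\mathrm{MF}_0$. We use two known facts.

* **(F1)** The homotopy category of $\mathrm{MF}(Q,w)$ is the singularity category of $Q/w$ [Ei, Bu, Or1]. It is idempotent complete because $Q$ is complete. It vanishes if and only if $w\notin\mathfrak m^2$.
* **(F2)** Thick subcategories of this category correspond bijectively, by taking supports, to specialization-closed subsets of the singular locus of $Q/w$ [Ta].

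Suppose $w\in\mathfrak m^2$. By (F2), the category $\mathrm{MF}_0(Q,w)$ is nonzero and is generated, as a thick subcategory, by any nonzero object $G$. It is therefore equivalent to $\operatorname{Perf}(\operatorname{End}G)$. If $Q/w$ has an isolated singularity, then $\mathrm{MF}_0=\mathrm{MF}$.

### 2.2. Koszul factorizations

**Construction 2.3.** Let $t=(t_1,\dots,t_r)$ and $a=(a_1,\dots,a_r)$ be sequences in $Q$. On the exterior algebra of $Q^r$, let $e_i$ be multiplication by the $i$-th basis vector and let $\iota_i$ be the dual contraction. The operator
$$D=\sum_i(t_i\iota_i+a_ie_i)$$
defines a factorization $G(t,a)$ of $w=\sum t_ia_i$. We have $de_i=t_i$ and $d\iota_i=a_i$.

The ordered monomials in the $e_i$ and $\iota_i$ form a basis of $\operatorname{End}G(t,a)$. So this complex is isomorphic to $\mathrm{Kos}(Q;t,a)$. In particular, tensoring with it preserves quasi-isomorphisms. The dual of $G(t,a)$ is a shift of $G(t,-a)$.

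**Lemma 2.4.** *Let $L$ be a factorization of $-w$ on which the sequence $t$ is regular. Then the projection to exterior degree zero,*
$$G(t,a)\otimes L\longrightarrow L/tL,$$
*is a quasi-isomorphism.*

*Proof.* The map is a surjection of complexes. Its kernel is graded by the exterior degree, which takes finitely many values. The differential has components of degrees $-1$, $0$ and $1$. The component of degree $-1$ is exact on the kernel, because $t$ is regular on $L$.

The lowest component of a cycle is killed by the component of degree $-1$. It can therefore be removed by subtracting a boundary, without creating components of lower degree. After finitely many steps the cycle becomes zero. ∎

**Lemma 2.5.** *Let $Q$ be a local $A$-algebra and let $w\in\mathfrak m$. Let $L$ be a factorization of $w$ whose underlying module is the $\mathfrak m$-adic completion of a free module. Suppose that $H^*(L\otimes k)$ has finite dimension $r$. Then there is a surjection $L\to K$ with contractible kernel, where $K$ is a free factorization of total rank $r$.*

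*Proof.* Choose a homogeneous basis of $L\otimes k$ of the form $\{b_j\}\cup\{Db_j\}\cup\{c_1,\dots,c_r\}$, and lift the $b_j$ and $c_l$ to $L$. Since $L$ is flat and complete, the elements $b_j$, $Db_j$, $c_l$ form a topological basis of $L$. The closed span of the $b_j$ and $Db_j$ is stable under $D$. It is contracted by the map $Db_j\mapsto b_j$, $b_j\mapsto0$. Let $K$ be the quotient. ∎

### 2.3. Passing to a formally smooth Landau–Ginzburg model

Let $P_0=A[[x_1,\dots,x_d]]$ and $\gamma\in(x)$. Put $g=\pi-\gamma$ and $R=P_0/g$. Then $R$ is regular, and $x$ is a regular system of parameters of $R$.

**Proposition 2.6.** *Let $f\in(x)^2\subset P_0$ have nonzero image in $R$. There is an equivalence*
$$\mathrm{MF}_0(R,f)\simeq\mathrm{MF}_0\big(P_0[[z]],\,f+zg\big).$$

*Proof.* Write $f=\sum x_ia_i$ with $a_i\in(x)$. Let $G=G(x,a)$, a factorization of $f$ over $P_0$. Let $N=G(g,z)$, a factorization of $zg$ over $P_0[[z]]$.

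The operator $e$ on $N$ satisfies $e^2=0$ and $de=g$. It gives morphisms of dg-algebras over $P_0$
$$\operatorname{End}(N)\longleftarrow\mathrm{Kos}(P_0;g)\longrightarrow R .$$
The right one is a quasi-isomorphism. By Lemma 2.4, $\operatorname{End}(N)$ is quasi-isomorphic to $\operatorname{Hom}(N,R[[z]])$. This complex has differentials $\pm z$ and $0$, and its cohomology is $R$, generated by the image of the identity. So the left morphism is a quasi-isomorphism too.

Tensoring over $P_0$ with $\operatorname{End}(G)$ gives a zigzag of quasi-isomorphisms of $A[u,u^{-1}]$-linear dg-algebras between $\operatorname{End}(G\otimes N)$ and $\operatorname{End}(G\otimes R)$. Their cohomology is the Koszul homology of $(x,a)$ on $R$, which is nonzero and of finite length. By (F2), the two objects generate the two categories. ∎

**Remark 2.7.** The same argument, applied to the quasi-isomorphism $Q\to\operatorname{End}G(s,t)$, gives the usual Knörrer equivalence
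$$\mathrm{MF}_0(Q,w)\simeq\mathrm{MF}_0(Q[[s,t]],\,w+st).$$

## 3. Kernels of equivalences

**Context 3.1.** In this section
$$P=A[[x_1,\dots,x_n]],\qquad P'=A[[y_1,\dots,y_n]],\qquad \mathbf P=A[[x,y]].$$
We fix nonzero elements $W\in\mathfrak m_P^2$ and $W'\in\mathfrak m_{P'}^2$, with Jacobian ideals $\mathfrak j=(\partial_iW)$ and $\mathfrak j'=(\partial_iW')$. All derivatives are $A$-linear. We put $\mathcal C=\mathrm{MF}_0(P,W)$ and $\mathcal C'=\mathrm{MF}_0(P',W')$, and we assume given an equivalence $\mathcal C\simeq\mathcal C'$.

Both dg-categories are pretriangulated and idempotent complete, and their morphism complexes are flat over $A$. By derived Morita theory ([To], and [Dy, §5] for the periodic case), the equivalence is given by a dg-bimodule $M(E',E)$, contravariant in $E'\in\mathcal C'$ and covariant in $E\in\mathcal C$. It has the following property.

$(\ast)$ *For every $E\in\mathcal C$ there are $F\in\mathcal C'$ and an even cycle $m\in M(F,E)$ such that composition with $m$ gives quasi-isomorphisms*
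$$\operatorname{Hom}(E',F)\to M(E',E),\qquad \operatorname{Hom}(E,E_1)\to M(F,E_1)$$
*for all $E'$ and $E_1$. Every $F\in\mathcal C'$ arises in this way.*

We need one test object. Write $W=\pi c+\sum x_ia_i$ with $c\in\pi A$ and $a_i\in\mathfrak m_P$, and set
$$G=G(\pi,c)\otimes G(x,a)\in\mathcal C .$$
Then $\bar G=V\otimes G_0$, where $G_0=G(x,\bar a)$ and $V=k\oplus k[1]$ has zero differential. Define $c'$ and $G'\in\mathcal C'$ in the same way.

### 3.1. Finiteness of the kernel

**Proposition 3.2.** *There is $K\in\mathrm{MF}(\mathbf P,\,W'(y)-W(x))$ such that $M$ is quasi-isomorphic to the bimodule*
$$(E',E)\longmapsto\operatorname{Hom}_{P'}(E',\,E\otimes_PK).$$

*Proof.* The bimodule $M$ is a right dg-module over $\mathcal C^{\mathrm{op}}\otimes\mathcal C'$. The dg-functor
$$\mathcal C^{\mathrm{op}}\otimes\mathcal C'\to\mathrm{MF}(P\otimes_AP',\,W'-W),\qquad(E,E')\mapsto E^\vee\boxtimes E',$$
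is an isomorphism on morphism complexes.

Replace $M$ by a semi-free resolution. This is a direct sum of shifted representable modules with a twisted differential. The same sum and the same twist define a free factorization $L$ of $W'-W$ over $P\otimes_AP'$, possibly of infinite rank, with
$$M(E',E)=\operatorname{Hom}(E^\vee\boxtimes E',L).$$

Let $t=(\pi,x,y)$, and let $\widehat L$ be the $(t)$-adic completion of $L$. It is the completion of a free $\mathbf P$-module. Let $C$ be the cone of
$$\operatorname{Hom}(E^\vee\boxtimes E',L)\to\operatorname{Hom}(E^\vee\boxtimes E',\widehat L).$$
The sequence $t$ is regular on $L$ and on $\widehat L$, and $L/tL=\widehat L/t\widehat L$. So $C\otimes\mathrm{Kos}(t)$ is acyclic.

A power of each $t_i$ is null-homotopic on $E$ or on $E'$. Hence $t_i$ acts nilpotently on the cohomology of $C\otimes\mathrm{Kos}(t_1,\dots,t_{i-1})$. If $C\otimes\mathrm{Kos}(t_1,\dots,t_i)$ is acyclic, then $t_i$ also acts bijectively on this cohomology, which must therefore vanish. By descending induction $C$ is acyclic, so we may replace $L$ by $\widehat L$.

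Up to a shift, $G\otimes G'^\vee$ is the tensor product of $G(\pi,-c')$ with a Koszul factorization on the sequence $t$. By Lemma 2.4, $M(G',G)$ is therefore quasi-isomorphic to $V\otimes(\widehat L\otimes k)$. By $(\ast)$, its cohomology has finite length. Lemma 2.5 now provides $K$. ∎

From now on $M$ denotes the bimodule defined by $K$. We choose a homogeneous basis of $K$, so that its operator $D$ is a matrix which can be differentiated.

### 3.2. Endomorphisms of the kernel

Put $\lambda_i=-\partial D/\partial x_i$. Differentiating $D^2=W'-W$ gives $d\lambda_i=\partial_iW$. For $I=\{i_1<\dots<i_r\}$, put $\lambda_I=\lambda_{i_1}\cdots\lambda_{i_r}$. By the Leibniz rule, sending the basis vector indexed by $I$ to $\lambda_I$ defines a $P$-linear morphism of complexes
$$\kappa:\mathrm{Kos}(P;\partial_1W,\dots,\partial_nW)\longrightarrow\operatorname{End}(K),\qquad\kappa(1)=\mathrm{id}.$$

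**Proposition 3.3.** *The morphism $\kappa$ is a quasi-isomorphism. So is the analogous $P'$-linear morphism $\mathrm{Kos}(P';\partial W')\to\operatorname{End}(K)$.*

*Proof.* Dualizing the objects exhibits $K$ as the kernel of an equivalence $\mathrm{MF}_0(P',-W')\simeq\mathrm{MF}_0(P,-W)$. It is therefore enough to treat $\kappa$.

*Step 1: reduction to the closed point.* The terms of the cone of $\kappa$ are flat and $\mathfrak m_P$-adically complete $P$-modules. If the cone is acyclic modulo $\mathfrak m_P$, then it is acyclic modulo every power of $\mathfrak m_P$, and hence acyclic.

Put $K_0=K/(\pi,x)K$, a finite free factorization of $\bar W'$ over $\bar P'$. The elements $\partial_iW$ lie in $\mathfrak m_P$. So we must prove that the classes of the $\lambda_I$ form a $k$-basis of $H^*\operatorname{End}(K_0)$.

*Step 2: the endomorphisms of $G_0$.* Write $\bar a_i=\sum_jx_ja_{ij}$ and set
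$$\theta_i=\iota_i-\sum_ja_{ij}e_j .$$
These are odd cycles in $\operatorname{End}(G_0)$. By Lemma 2.4, the map $\operatorname{End}(G_0)\to\operatorname{Hom}(G_0,k)$ is a quasi-isomorphism, and its target has zero differential. It sends the ordered product $\theta_I$ to the dual basis vector indexed by $I$, up to sign and up to dual basis vectors indexed by smaller sets. Hence the classes of the $\theta_I$ form a basis of $H^*\operatorname{End}(G_0)$.

*Step 3: comparison of $\theta_i$ and $\lambda_i$.* Define $\bar P'$-linear maps
$$\varepsilon,\ \sigma_i:\ G_0\otimes_{\bar P}\bar K\longrightarrow K_0$$
as follows. They vanish in positive exterior degree, and
$$\varepsilon(1\otimes\xi)=\xi|_{x=0},\qquad\sigma_i(1\otimes\xi)=\frac{\partial\xi}{\partial x_i}\Big|_{x=0}.$$
The map $\varepsilon$ commutes with the operators $D$. We claim that
$$\sigma_iD-D\sigma_i=\varepsilon\circ(\theta_i\otimes1)-\lambda_i\circ\varepsilon.\tag{3.1}$$
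On $1\otimes\xi$, both sides give $((\partial D/\partial x_i)\,\xi)|_{x=0}$. On $e_j\otimes\xi$, both sides give $\delta_{ij}\,\xi|_{x=0}$. In higher exterior degree both sides vanish. This proves (3.1). It follows that $\varepsilon\circ(\theta_I\otimes1)$ is homotopic to $\lambda_I\circ\varepsilon$ for every $I$.

*Step 4: conclusion.* Let $(F,m)$ be associated with $E=G$ by $(\ast)$. All complexes in $(\ast)$ are flat over $A$, so the quasi-isomorphisms there remain quasi-isomorphisms modulo $\pi$. By Lemma 2.4, $\varepsilon$ induces a quasi-isomorphism after applying $\operatorname{Hom}(\bar E',-)$, for any $E'\in\mathcal C'$. Consider
$$m_0=(1_V\otimes\varepsilon)\circ\bar m:\ \bar F\longrightarrow V\otimes K_0 .$$

By the first quasi-isomorphism in $(\ast)$, the complex $\operatorname{Hom}(\bar G',\operatorname{cone}m_0)$ is acyclic. By Lemma 2.4, $(\operatorname{cone}m_0)\otimes k$ is acyclic. By Lemma 2.5 the cone is contractible, so $m_0$ is a homotopy equivalence.

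The second quasi-isomorphism in $(\ast)$, followed by $\varepsilon$, gives a quasi-isomorphism
$$\operatorname{End}(V)\otimes\operatorname{End}(G_0)\longrightarrow\operatorname{Hom}(\bar F,V\otimes K_0).$$
By Step 3, it sends the class of $v\otimes\theta_I$ to the class of $(v\otimes\lambda_I)\circ m_0$. Let $v$ run through a basis of $\operatorname{End}(V)$. By Step 2, and because $m_0$ is invertible up to homotopy, the classes $v\otimes\lambda_I$ form a basis of $\operatorname{End}(V)\otimes H^*\operatorname{End}(K_0)$. This is what Step 1 required. ∎

### 3.3. First-order deformation of the kernel

**Proposition 3.4.** *Assume that $\dim P/\mathfrak j\le2$. Then the coordinates $x$ and $y$ can be chosen so that, after identifying $P'$ with $P$ by $y_i\mapsto x_i$,*
$$\mathfrak j'=\mathfrak j\qquad\text{and}\qquad W'-W\in\mathfrak j^2.$$

*Proof.* *Step 1: the Jacobian algebras.* The ring $P$ is regular of dimension $n+1$, and $\mathfrak j$ has height at least $n-1$. So the Koszul homology of the $n$ elements $\partial_iW$ vanishes in degrees $\ge2$. By Proposition 3.3, the action of scalars identifies the ring
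$$J:=H^0\operatorname{End}(K)$$
with $P/\mathfrak j$.

By the second half of that proposition, the map $P'\to J$ is finite and has kernel $\mathfrak j'$. Hence $\dim P'/\mathfrak j'=\dim J\le2$. The same vanishing then holds for $W'$, and so $P'/\mathfrak j'=J$ as well.

*Step 2: choice of coordinates.* Let $T=\mathfrak m_J/(\mathfrak m_J^2+\pi J)$ and $r=\dim_kT$. Choose the coordinates $y$ so that $y_1,\dots,y_r$ map to a basis of $T$ and $y_{r+1},\dots,y_n\in\mathfrak j'$.

For $i\le r$, let $x_i\in\mathfrak m_P$ lift the image of $y_i$ in $J$. Let $x_{r+1},\dots,x_n\in\mathfrak j$ map to a basis of the kernel of $\mathfrak m_P/(\mathfrak m_P^2+\pi P)\to T$. Then $x$ is a system of coordinates of $P$ over $A$, and $x_i$ and $y_i$ have the same image in $J$. In particular $\mathfrak j'=\mathfrak j$ under the identification $y_i\mapsto x_i$. Proposition 3.3 holds in any coordinates, so it holds in these.

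Put $r_i=y_i-x_i\in\mathbf P$. Since $r_i$ vanishes in $J$, there is an odd $h_i\in\operatorname{End}(K)$ with $dh_i=r_i$.

*Step 3: the deformation.* Let $s_1,\dots,s_n$ be new variables, and put
$$P_1=P[s]/(s)^2,\qquad\mathbf P_1=\mathbf P[s]/(s)^2,\qquad K_1=K\otimes_{\mathbf P}\mathbf P_1 .$$
The operator $D_1=D+\sum s_ih_i$ on $K_1$ satisfies
$$D_1^2=\Big(W'(y)+\sum s_iy_i\Big)-\Big(W(x)+\sum s_ix_i\Big).\tag{3.2}$$
So $K_1$ is a factorization. Write $d_1=[D_1,-]$.

The operators $-\partial D_1/\partial x_i$ define, as before, a $P_1$-linear morphism
$$\kappa_1:\mathrm{Kos}(P_1;\ \partial_1W+s_1,\dots,\partial_nW+s_n)\longrightarrow\operatorname{End}(K_1).$$
Modulo $(s)$ it is $\kappa$, and on the multiples of $(s)$ it is $\kappa^{\oplus n}$. So it is a quasi-isomorphism.

The Koszul homology module
$$H_0=P_1/(\partial_iW+s_i)=P/\mathfrak j^2$$
is a direct summand of the even cohomology of the source. Let $\mathfrak a\subset\mathbf P_1$ be the ideal of scalars that are null-homotopic on $K_1$. We conclude that
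$$\mathfrak a\cap P=\mathfrak j^2.\tag{3.3}$$

*Step 4: three families of elements of $\mathfrak a$.* By (2.1), the right side of (3.2) lies in $\mathfrak a$. Differentiating (3.2) in $y_i$ shows that
$$\partial_iW'(y)+s_i=d_1(\partial D_1/\partial y_i)$$
lies in $\mathfrak a$.

Next, put $c_{li}=[h_l,h_i]$. The elements $dh_l$ and $dh_i$ are scalars, so $dc_{li}=0$. Also $d_1h_i=r_i+\sum_ls_lc_{li}$. Therefore
$$d_1\Big(r_jh_i-\sum_ls_lh_jc_{li}\Big)=r_ir_j,$$
and every product $r_ir_j$ lies in $\mathfrak a$.

Taylor's formula now gives, modulo $\mathfrak a$,
$$W'(x)\equiv W'(y)-\sum_ir_i\,\partial_iW'(y)\equiv W'(y)+\sum_is_ir_i\equiv W(x).$$
By (3.3), $W'(x)-W(x)\in\mathfrak j^2$. ∎

## 4. Reconstruction of singularities

### 4.1. Formally smooth Landau–Ginzburg models

For a quadratic form $q$ on $k^n$, the *polar matrix* is the matrix of the bilinear form $q(v+w)-q(v)-q(w)$.

**Lemma 4.1.** *Let $W,W'\in\mathfrak m^2\subset P=A[[x_1,\dots,x_n]]$ have the same Jacobian ideal $\mathfrak j$, and suppose that $W'-W\in\mathfrak j^2$. Then some $A$-algebra automorphism of $P$ carries $W$ to $W'$.*

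*Proof.* Let $\nabla$ be the column vector $(\partial_iW)$. Its entries lie in $\mathfrak m$. Write
$$W'-W=C(\nabla),\qquad W(x+v)=W(x)+\nabla\cdot v+H_{x,v}(v).$$
Here $C$ is a quadratic form with coefficients in $P$, and $H_{x,v}$ is a quadratic form with coefficients in $A[[x,v]]$.

We look for a matrix $B\in M_n(P)$ satisfying the identity of quadratic forms in $\xi$
$$\xi\cdot B\xi+H_{x,B\nabla}(B\xi)=C(\xi).\tag{4.1}$$
Given such a $B$, setting $\xi=\nabla$ yields $W(x+B\nabla)=W'$.

Let $q$ be the quadratic part of $\bar W$, and let $c$ be the reduction of $C$ modulo $\mathfrak m$. Let $S$ and $\Gamma$ be their polar matrices. Then $\nabla\equiv Sx$ modulo $\mathfrak m^2+\pi P$.

*Step 1: the matrix $1+\Gamma S$ is invertible.* The quadratic part of $\bar W'$ is $q(v)+c(Sv)$. Its polar matrix is $S'=S(1+\Gamma S)$. The rows of $S$ span the image of $\mathfrak j$ in $\mathfrak m/(\mathfrak m^2+\pi P)$, and so do the rows of $S'$. Hence $S$ and $S'$ have the same kernel. If $(1+\Gamma S)v=0$, then $S'v=0$, so $Sv=0$, and so $v=0$.

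*Step 2: a solution modulo $\mathfrak m$.* On $k^n\oplus k^n$ consider the quadratic forms
$$q_1(\xi,w)=c(\xi)+\xi\cdot w-q(w),\qquad q_2(\xi,v)=\xi\cdot v+q(v).$$
Their polar matrices are invertible; for $q_1$ this follows from Step 1. Since $k$ is algebraically closed, the two forms are isometric.

The injection $(0,w)\mapsto(-Sw,w)$ carries $q_1$ to $q_2$. By Witt's extension theorem, which holds for such forms in every characteristic [EKM, Theorem 8.3], it extends to an isometry $\tau$ from $q_1$ to $q_2$.

For the polar form of $q_2$, the pairing of $(\eta,v)$ with $(-Sw,w)$ is $\eta\cdot w$. For the polar form of $q_1$, the pairing of $(\xi,0)$ with $(0,w)$ is $\xi\cdot w$. Hence $\tau(\xi,0)=(\xi,B_0\xi)$ for some matrix $B_0$, and
$$c(\xi)=\xi\cdot B_0\xi+q(B_0\xi).$$
This is (4.1) modulo $\mathfrak m$.

Moreover $1+SB_0$ is invertible. Indeed, if $(1+SB_0)\xi=0$, then $\tau(\xi,0)=\tau(0,B_0\xi)$, which forces $\xi=0$.

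*Step 3: lifting.* Suppose that $B$ lifts $B_0$ and satisfies (4.1) modulo $\mathfrak m^N$, where $N\ge1$. Add to $B$ a matrix $\dot B$ with entries in $\mathfrak m^N$. Modulo $\mathfrak m^{N+1}$, the left side of (4.1) changes by
$$\big((1+SB_0)\xi\big)\cdot\dot B\xi .$$
Since $1+SB_0$ is invertible, every quadratic form with coefficients in $\mathfrak m^N/\mathfrak m^{N+1}$ has this shape. By successive approximation, (4.1) has a solution lifting $B_0$.

The substitution $x\mapsto x+B\nabla$ acts on $\mathfrak m/(\mathfrak m^2+\pi P)$ through the matrix $1+B_0S$. Its determinant equals that of $1+SB_0$, which is nonzero. So the substitution is an automorphism. ∎

**Theorem 4.2.** *Let $W,W'$ be nonzero elements of $\mathfrak m^2\subset P=A[[x_1,\dots,x_n]]$, with $\dim P/(\partial W)\le2$. Then $\mathrm{MF}_0(P,W)$ and $\mathrm{MF}_0(P,W')$ are equivalent if and only if some $A$-algebra automorphism of $P$ carries $W$ to $W'$.*

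*Proof.* An automorphism induces an equivalence. For the converse, apply Proposition 3.4 and then Lemma 4.1. ∎

### 4.2. Arithmetic germs and their singularity categories

**Lemma 4.3.** *Let $R,R'$ be local $A$-algebras with $R[[z]]\cong R'[[z']]$ over $A$. Then $R\cong R'$ over $A$.*

*Proof.* Identify the two power series rings with one ring $Q$. The images of $\mathfrak m_R$ and $\mathfrak m_{R'}$ in $\mathfrak m_Q/\mathfrak m_Q^2$ are hyperplanes. Choose $t\in\mathfrak m_Q$ whose class lies in neither.

As a series in $z$, the element $t$ has constant term in $\mathfrak m_R$ and invertible linear coefficient. By Weierstrass division, $R\to Q/t$ is an isomorphism. The same holds for $R'\to Q/t$. ∎

We can now prove the main result.

**Theorem 4.4.** *Let $R$ and $R'$ be arithmetic germs of the same dimension. Assume that the critical locus of $R$ has dimension at most one. The following are equivalent.*

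1. *$R\cong R'$ as $A$-algebras.*
2. *$\mathrm{Sing}(R,\pi)\simeq\mathrm{Sing}(R',\pi)$ over $A[u,u^{-1}]$.*
3. *$\mathrm{MF}_0(R,\pi)\simeq\mathrm{MF}_0(R',\pi)$ over $A[u,u^{-1}]$.*

**Remark 4.5.** The critical locus is defined by a Fitting ideal of the module of continuous differentials of $R$ over $A$. It therefore does not depend on the presentation. By the Jacobian criterion, its intersection with the special fiber is the singular locus of $R/\pi$. If $R/\pi$ has an isolated singularity, the principal ideal theorem shows that the hypothesis of the theorem holds.

*Proof of Theorem 4.4.* The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume (3), and put $d=\dim R$.

If the two categories vanish, then $\pi$ is part of a regular system of parameters of each ring. Both rings are then power series rings over $A$ in $d-1$ variables.

Otherwise $\pi$ lies in the square of both maximal ideals. Choose a regular system of parameters $x$ of $R$, and choose $\gamma\in(x)^2\subset A[[x]]$ mapping to $\pi\in R$. Then $R=A[[x]]/(\pi-\gamma)$. Proposition 2.6, applied with $f=\gamma$, gives
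$$\mathrm{MF}_0(R,\pi)\simeq\mathrm{MF}_0(P,W),$$
where
$$P=A[[x,z]],\qquad W=\gamma+z(\pi-\gamma)=\pi+(z-1)(\pi-\gamma).\tag{4.2}$$
We have $\partial_zW=\pi-\gamma$ and $\partial_{x_i}W=(1-z)\partial_i\gamma$. Hence
$$P/(\partial W)=\big(R/(\partial\gamma)\big)[[z]],$$
and this ring has dimension at most $2$.

Construct $W'\in P$ from $R'$ in the same way. By Theorem 4.2, some $A$-automorphism of $P$ carries $W$ to $W'$. It carries $W-\pi$ to $W'-\pi$. Since $z-1$ is a unit, (4.2) gives
$$R[[z]]=P/(W-\pi)\cong P/(W'-\pi)=R'[[z]].$$
Lemma 4.3 completes the proof. ∎

For $R=A[[x]]/(\pi-\gamma)$ with $\gamma\in(x)^2$, put
$$R^\sharp=A[[x,s,t]]/(\pi-\gamma-st).$$
This germ has the same critical locus as $R$. Its function (4.2) is $W+(1-z)st$, which becomes $W+st$ after rescaling $s$. By Remark 2.7,
$$\mathrm{MF}_0(R^\sharp,\pi)\simeq\mathrm{MF}_0(R,\pi).$$
Applying Theorem 4.4 to an iterate of this construction gives the following.

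**Corollary 4.6.** *Let $R$ be as in Theorem 4.4, with singular special fiber. Let $R'$ be an arithmetic germ of dimension $\dim R+2r$, where $r\ge0$. Then $\mathrm{MF}_0(R,\pi)\simeq\mathrm{MF}_0(R',\pi)$ if and only if $R'$ is isomorphic to the germ obtained from $R$ by applying $\sharp$ exactly $r$ times.*

**Corollary 4.7.** *Let $X$ and $X'$ be regular separated schemes, flat and of finite type over $A$, of the same pure relative dimension. Assume that their special fibers have finite singular sets $\Sigma$ and $\Sigma'$. The following are equivalent.*

1. *$\mathrm{Sing}(X,\pi)\simeq\mathrm{Sing}(X',\pi)$ over $A[u,u^{-1}]$.*
2. *There is a bijection $x\mapsto x'$ from $\Sigma$ to $\Sigma'$ such that the henselizations of $\mathcal O_{X,x}$ and $\mathcal O_{X',x'}$ are isomorphic over $A$.*

*When these hold, the stalks of the complexes of vanishing cycles at $x$ and $x'$ are isomorphic, compatibly with the action of inertia.*

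*Proof.* The restriction functor
$$\mathrm{Sing}(X,\pi)\to\prod_{x\in\Sigma}\mathrm{MF}(\widehat{\mathcal O}_{X,x},\pi)$$
is $A[u,u^{-1}]$-linear. It is an equivalence, because the idempotent completion of a singularity category depends only on the formal completion along the singular locus [Or3]. This proves $(2)\Rightarrow(1)$.

By (F2), the factors of the product are exactly its minimal nonzero thick subcategories. So an equivalence as in (1) matches the factors, and Theorem 4.4 gives $A$-isomorphisms $\widehat{\mathcal O}_{X,x}\cong\widehat{\mathcal O}_{X',x'}$. By Artin approximation [Ar, Corollary 2.6], the pointed $A$-schemes $(X,x)$ and $(X',x')$ then have a common étale neighborhood. This proves (2).

The last assertion follows because the stalks of vanishing cycles depend only on the étale germ over $A$. ∎

**Corollary 4.8.** *Two finite extensions $L,L'$ of $\operatorname{Frac}A$ are isomorphic if and only if $\mathrm{Sing}(\mathcal O_L,\pi)\simeq\mathrm{Sing}(\mathcal O_{L'},\pi)$ over $A[u,u^{-1}]$.*

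*Proof.* This is the case $d=1$ of Theorem 4.4. ∎

### 4.3. Forgetting the periodicity

When the action of $u$ is forgotten, $\mathrm{MF}(P,f)$ becomes the usual $\mathbb Z$-graded $A$-linear dg singularity category of $P/f$.

**Theorem 4.9.** *Let $f,f'$ be nonzero elements of $\mathfrak m^2\subset P=A[[x_1,\dots,x_n]]$, with $\dim P/(f,\partial f)\le1$. Suppose that the dg singularity categories of $P/f$ and $P/f'$ are equivalent as $A$-linear dg-categories. Then $P/f\cong P/f'$ as $A$-algebras.*

*Proof.* The equivalence restricts to the subcategories $\mathrm{MF}_0$. Let $v$ be a new variable of degree $2$. Let $\mathcal T$ be the idempotent complete triangulated hull of $\mathrm{MF}_0(P,f)\otimes_AA[v,v^{-1}]$, and define $\mathcal T'$ from $f'$ in the same way. Then $\mathcal T\simeq\mathcal T'$ over $A[v,v^{-1}]$. In the rest of the proof, $v$ plays the role of the periodicity element.

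Put $t=u/v$. A factorization with components $(\delta_0,\delta_1)$ corresponds to the $\mathbb Z$-graded operator
$$\delta_0+u\delta_1=\delta_0+v\,t\delta_1 .$$
So $(\delta_0,\delta_1)\mapsto(\delta_0,t\delta_1)$ identifies $\mathrm{MF}_0(P,f)\otimes_AA[v,v^{-1}]$ with a full subcategory of $\mathrm{MF}(P[t,t^{-1}],\,tf)$. The morphism groups of $\mathcal T$ are finitely generated $P[t,t^{-1}]$-modules, each killed by a power of $\mathfrak m$.

Let $\mathcal T_0\subset\mathcal T$ consist of the objects $E$ such that $H^0\operatorname{End}(E)$ has finite length over $A$. For such an object, the image of $P[t,t^{-1}]$ in $H^0\operatorname{End}(E)$ is artinian. Its idempotents give an orthogonal decomposition
$$\mathcal T_0=\bigoplus_{c\in k^\times}\mathcal T_c .$$
Here $\mathcal T_c$ consists of the objects on which $t-\tilde c$ is nilpotent, for a lift $\tilde c\in A$ of $c$.

Let $G$ be a generator of $\mathrm{MF}_0(P,f)$, and let $G_c$ be the cone of $t-\tilde c$ on $G$. Every $E\in\mathcal T_c$ is a direct summand of the cone of some power of $t-\tilde c$ on $E$. Since $G$ generates $\mathcal T$, it follows that $G_c$ generates $\mathcal T_c$.

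The cohomology of $\operatorname{End}(G_c)$ is nonzero and of finite length. It is therefore unchanged by completion at $(\mathfrak m,\,t-\tilde c)$. By (F2),
$$\mathcal T_c\simeq\mathrm{MF}_0\big(P[[z]],\,(\tilde c+z)f\big),$$
and the categories $\mathcal T_c$ are exactly the minimal nonzero thick subcategories of $\mathcal T_0$.

Hence $\mathcal T_1\simeq\mathcal T'_c$ for some $c$. The Jacobian ideal of $(1+z)f$ is generated by $f$ and the $\partial_if$, so its zero locus has dimension at most $2$. By Theorem 4.2, some $A$-automorphism of $P[[z]]$ carries $(1+z)f$ to $(\tilde c+z)f'$. Thus $(P/f)[[z]]\cong(P/f')[[z]]$, and Lemma 4.3 applies. ∎

### 4.4. On the hypotheses

**Example 4.10.** In Theorem 4.4 it matters that the potential is $\pi$. In Theorem 4.9 it matters that the ambient ring is formally smooth over $A$.

For $\gamma\in(x_1,x_2)^2$, put $R_\gamma=A[[x_1,x_2]]/(\pi-\gamma)$. The functions
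$$x_1x_2+z(\pi-\gamma)$$
all have the Jacobian ideal $(\pi,x_1,x_2)$, and they are congruent modulo its square. By Lemma 4.1 and Proposition 2.6, the categories $\mathrm{MF}(R_\gamma,x_1x_2)$ are all equivalent over $A[u,u^{-1}]$. However, the ring $R_\gamma/(x_1x_2)$ is killed by $\pi$ when $\gamma=0$, and it is flat over $A$ when $\gamma=x_1^2+x_2^2$.

**Example 4.11.** The hypothesis on the critical locus in Theorem 4.4 cannot be dropped. Let $A=k[[\pi]]$ with $k$ of characteristic $2$. Consider two germs:

- $R$, given by $\gamma=x_0^2+y_1x_1^2+y_2x_2^2$ in five variables;
- $R''$, given by $\gamma''=x_0^2$ in the three variables $x_0,w_1,w_2$.

Put $Q=A[[z,y_1,y_2]]$, $c_0=1-z$, and $c_i=(1-z)y_i$ for $i=1,2$. The function (4.2) of $R$ is $z\pi+\sum_{i=0}^2c_ix_i^2$.

Let $N=G\big((x_i),(c_ix_i)\big)$. The operators $\theta_i=\iota_i+c_ie_i$ on $N$ are odd cycles. They commute because the characteristic is $2$, and $\theta_i^2=c_i$. By Lemma 2.4, the resulting map
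$$C=Q[\theta_0,\theta_1,\theta_2]/(\theta_i^2-c_i)\longrightarrow\operatorname{End}(N)$$
is a quasi-isomorphism. The even elements $w_i=\theta_i\theta_0^{-1}$ satisfy $w_i^2=y_i$. Hence
$$C=Q''[\theta_0]/(\theta_0^2-c_0),\qquad Q''=A[[z,w_1,w_2]].$$

Let $E$ be a Koszul factorization of $z\pi$ over $Q$ on the sequence $(\pi,z,y_1,y_2)$. The dg-algebra $\operatorname{End}(E)\otimes_QC$ has nonzero cohomology of finite length. It is quasi-isomorphic to $\operatorname{End}(E\otimes N)$. By the second description of $C$, it is also quasi-isomorphic to the endomorphism algebra of
$$(E\otimes_QQ'')\otimes G(x_0,c_0x_0).$$
This last object is a factorization of $z\pi+c_0x_0^2$, which is the function (4.2) of $R''$. Therefore
$$\mathrm{MF}_0(R,\pi)\simeq\mathrm{MF}_0(R'',\pi)\simeq\mathrm{MF}_0(R''^\sharp,\pi).$$

The germs $R$ and $R''^\sharp$ both have dimension five. They are not isomorphic over $A$: the tangent cones of their special fibers are $x_0^2=0$ and $x_0^2+st=0$. Their critical loci have dimension three.

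The full categories $\mathrm{Sing}$ are equivalent as well. The singular locus of $R/\pi$ is the regular subscheme $x_0=x_1=x_2=0$. By (F2), $\mathrm{Sing}(R,\pi)$ is generated by the Koszul factorization on $(x_0,x_1,x_2)$, whose support is this whole locus. The corresponding statements hold for $R''$ and $R''^\sharp$. The zigzags of Proposition 2.6 and Remark 2.7 apply to these generators. Together with the computation above for $E=G(\pi,z)$, they identify the three endomorphism algebras. For this last comparison, note that the objects produced by Proposition 2.6 and the objects built from $G(\pi,z)$ have the same supports, so by (F2) they generate the same thick subcategories.

## References

[Ar] M. Artin, *Algebraic approximation of structures over complete local rings*, Publ. Math. IHÉS 36 (1969).

[BP] D. Beraldo and M. Pippi, *Proof of the Deligne–Milnor conjecture*, preprint (2024).

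[BRTV] A. Blanc, M. Robalo, B. Toën and G. Vezzosi, *Motivic realizations of singularity categories and vanishing cycles*, J. Éc. polytech. Math. 5 (2018).

[Bu] R.-O. Buchweitz, *Maximal Cohen–Macaulay modules and Tate cohomology*, Math. Surveys Monogr. 262, AMS (2021).

[Dy] T. Dyckerhoff, *Compact generators in categories of matrix factorizations*, Duke Math. J. 159 (2011).

[Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[EKM] R. Elman, N. Karpenko and A. Merkurjev, *The algebraic and geometric theory of quadratic forms*, AMS Colloq. Publ. 56 (2008).

[GP] G.-M. Greuel and T. H. Pham, *Mather–Yau theorem in positive characteristic*, J. Algebraic Geom. 26 (2017).

[Hi] Y. Hirano, *Derived Knörrer periodicity and Orlov's theorem for gauged Landau–Ginzburg models*, Compos. Math. 153 (2017).

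[HK] Z. Hua and B. Keller, *Cluster categories and rational curves*, Geom. Topol. 28 (2024).

[Hö] L. Hörmander, *Fourier integral operators. I*, Acta Math. 127 (1971).

[Jo] D. Joyce, *A classical model for derived critical loci*, J. Differential Geom. 101 (2015).

[Ka] M. Kalck, *Classifying dg categories of matrix factorizations*, preprint (2021).

[Kn] H. Knörrer, *Cohen–Macaulay modules on hypersurface singularities I*, Invent. Math. 88 (1987).

[La] A. Lazarev, *Hochschild cohomology and moduli spaces of strongly homotopy associative algebras*, Homology Homotopy Appl. 5 (2003).

[MY] J. Mather and S. S.-T. Yau, *Classification of isolated hypersurface singularities by their moduli algebras*, Invent. Math. 69 (1982).

[Or1] D. Orlov, *Triangulated categories of singularities and D-branes in Landau–Ginzburg models*, Proc. Steklov Inst. Math. 246 (2004).

[Or2] D. Orlov, *Triangulated categories of singularities and equivalences between Landau–Ginzburg models*, Sb. Math. 197 (2006).

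[Or3] D. Orlov, *Formal completions and idempotent completions of triangulated categories of singularities*, Adv. Math. 226 (2011).

[Ta] R. Takahashi, *Classifying thick subcategories of the stable category of Cohen–Macaulay modules*, Adv. Math. 225 (2010).

[To] B. Toën, *The homotopy theory of dg-categories and derived Morita theory*, Invent. Math. 167 (2007).

[Tou] J.-C. Tougeron, *Idéaux de fonctions différentiables. I*, Ann. Inst. Fourier 18 (1968).

[Ts] Y. Takashima, *Singularity categories of simple singularities in positive characteristic*, arXiv:2608.27738.

[TV] B. Toën and G. Vezzosi, *Trace and Künneth formulas for singularity categories and applications*, Compos. Math. 158 (2022).
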